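\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newcommand{\R}{\mathbb{R}}\newcommand{\Z}{\mathbb{Z}}\newcommand{\T}{\mathbb{T}}
\newcommand{\p}{\partial}\newcommand{\eps}{\varepsilon}\newcommand{\ii}{\mathrm{i}}
\newcommand{\calG}{\mathcal{G}}\newcommand{\calD}{\mathcal{D}}\newcommand{\calR}{\mathcal{R}}
\newcommand{\calK}{\mathcal{K}}\newcommand{\calL}{\mathcal{L}}\newcommand{\sm}{\mathsf{m}}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\dive}{div}\DeclareMathOperator{\re}{Re}
\newtheorem{thm}{Theorem}\newtheorem{prop}{Proposition}\newtheorem{lemma}{Lemma}
\allowdisplaybreaks

\begin{document}
\title[Optimal time scales in non-resistive MHD]{Optimal time scales of stability near Couette flow for the viscous, non-resistive magnetohydrodynamics equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the two-dimensional viscous, non-resistive MHD equations near Couette flow and a constant magnetic field. Perturbations of size $\eps$ in the Gevrey class $1/s$ are stable up to times of order $\eps^{-p}$, where $p=\frac{1-s}{2-3s}$ for $s\le\frac12$ and $p=1$ for $s\ge\frac12$. For a nonzero magnetic field we show that this time scale is optimal for every $0<s\le1$. The longest time scale known before was $\eps^{-2/3}$. By times of order $\eps^{-1}$ the current has grown from size $\eps$ to size $\eps^{-1}$.
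\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The subject of this article is the magnetohydrodynamics (MHD) system on $\T\times\R$ with viscosity $\nu>0$ and no resistivity,
\[
\p_tV+V\cdot\nabla V+\nabla\Pi=\nu\Delta V+\dive(\nabla^\perp\Phi\otimes\nabla^\perp\Phi),\quad
\p_t\Phi+V\cdot\nabla\Phi=0,\quad \dive V=0 .
\]
Here $V$ is the velocity, $\Pi$ the pressure and $\nabla^\perp\Phi=(-\p_y\Phi,\p_x\Phi)$ the magnetic field. We ask how long the stationary solution $V=(y,0)$, $\Phi=-\alpha y$ remains stable.

As in \cite{DKZ}, we follow the Couette flow and set
\[
v(t,x,y)=V(t,x+yt,y)-(y,0),\qquad \phi(t,x,y)=\Phi(t,x+yt,y)+\alpha y .
\]
Let $\p_y^t=\p_y-t\p_x$, $\nabla_t=(\p_x,\p_y^t)$ and $\Delta_t=\nabla_t\cdot\nabla_t$. We write $v=\nabla_t^\perp\psi$, $w=\Delta_t\psi$, $b=\nabla_t^\perp\phi$ and $j=\Delta_t\phi$. The $x$-average of $f$ is $f_0=\mathbb P_0f$, and $f_{\neq}=f-f_0$. We identify $v_0$ with its first component, so that $w_0=-\p_yv_0$. With $\{f_1,f_2\}=\nabla^\perp f_1\cdot\nabla f_2$ the equations read
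\begin{equation}\label{eq:NL}
\begin{gathered}
\p_t\phi=\alpha\p_x\psi-\{\psi,\phi\},\qquad \p_tw=\Delta_t(\nu w+\alpha\p_x\phi+S),\\
S=S^\phi+S^v,\qquad S^\phi=\Delta_t^{-1}\{\phi,\Delta_t\phi\},\qquad S^v=-\Delta_t^{-1}\{\psi,w\}.
\end{gathered}
\end{equation}
Regularity is measured by the Gevrey norms $\|f\|_{\calG^{s,\lambda}}=\|e^{\lambda(|k|+|\eta|)^s}\hat f\|_{L^2(\Z\times\R)}$.

Dolce, Knobel and Zillinger \cite{DKZ} treated $\alpha=\nu=1$ and $s>\frac13$. For suitable radii they proved that data of size $\eps$ are stable up to times of order $\eps^{-2/3}$, and that the current can grow to size $\eps^{-1/3}$. On the basis of a three-mode model they expected stability to fail on longer time scales, even for analytic data. To our knowledge this result has not been improved since. We show that $\frac23$ is the correct exponent at $s=\frac13$, and that in general it is
\[
p(s)=\frac{1-s}{2-3s}\quad\text{for }0<s\le\tfrac12,\qquad p(s)=1\quad\text{for }\tfrac12\le s\le1 .
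\]
Below, $\phi_\infty$ is the limit as $t\to\infty$ of $\phi_{\neq}$ under the linearized equations (see Section \ref{sec:linear}), and $\jb t=1+t$.

\begin{thm}[Stability and growth of the current]\label{thm:main}
Let $\nu>0$, $\alpha\in\R$, $0<s\le1$ and $\lambda_1>\lambda_2>0$. There are $\delta,\eps_0>0$ such that, if $0<\eps\le\eps_0$ and
\begin{equation}\label{eq:data}
\|\phi_{in}\|_{\calG^{s,\lambda_1}}+\|v_{in}\|_{\calG^{s,\lambda_1}}\le\eps ,
\end{equation}
then the solution of \eqref{eq:NL} exists for $0\le t\le\delta\eps^{-p(s)}$ and satisfies
\begin{equation}\label{eq:stab}
\|\phi\|_{\calG^{s,\lambda_2}}+\|w\|_{\calG^{s,\lambda_2}}+\jb t^2\|\psi_{\neq}\|_{\calG^{s,\lambda_2}}\lesssim\eps,\qquad
\|v_0\|_{\calG^{s,\lambda_2}}\lesssim\eps+\eps^2\jb t^{5/4}.
\end{equation}
On the same interval,
\begin{equation}\label{eq:growth}
\big|\|j\|_{L^2}-t^2\|\p_x^2\phi_\infty\|_{L^2}\big|+\jb t\,\big|\|b\|_{L^2}-t\|\p_x\phi_\infty\|_{L^2}\big|\lesssim\eps\jb t+\eps^{3/2}\jb t^2 .
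\end{equation}
\end{thm}

\begin{thm}[Optimality]\label{thm:sharp}
Let $\nu>0$.
\begin{itemize}
\item[(i)] Let $\alpha\in\R$, and let $(\phi_{in},v_{in})$ be $\eps$ times a fixed pair in $H^\infty$ for which $\phi_\infty\ne0$. There is $c>0$ such that for all $K>0$
\[
\liminf_{\eps\to0}\ \eps^{-1}\sup_{0\le t\le K/\eps}\|\phi(t)\|_{H^{20}}\ge cK .
\]
The supremum is read as $\infty$ if the solution does not exist for that long.
\item[(ii)] Let $\alpha\ne0$, $0<s<\frac12$ and $\lambda_1\ge\lambda_2>0$. There are $K,c>0$ such that for every small $\eps$ some data with \eqref{eq:data} have a solution up to $T=K\eps^{-p(s)}$ with
$\|\phi(T)\|_{\calG^{s,\lambda_2}}\ge\exp(\eps^{-c})$.
\end{itemize}
\end{thm}

We add some remarks on these theorems.
\begin{itemize}
\item Let $\alpha\neq0$, fix any $s$ and $\lambda_1>\lambda_2>0$, and let $M$ be large. Then the maximal time up to which \eqref{eq:data} implies $\|\phi\|_{\calG^{s,\lambda_2}}\le M\eps$ is comparable to $\eps^{-p(s)}$.
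\item We have $p(s)>\frac23$ in the whole range $s>\frac13$ of \cite{DKZ}. The bounds proved there for $v_0$ and $G=\nu\psi_{\neq}+\alpha\p_x\Delta_t^{-1}\phi_{\neq}$ follow from \eqref{eq:stab}.
\item Let $s\ge\frac12$ and take data as in Theorem \ref{thm:sharp}(i) that satisfy \eqref{eq:data}. At $T=\delta/\eps$ we get $\|j(T)\|_{L^2}\approx\delta^2\eps^{-1}$ and $\|b(T)\|_{L^2}\approx\delta$. So the magnetic perturbation reaches a size independent of $\eps$.
\item For $s<\frac12$ the obstruction is a chain of echoes. For $s\ge\frac12$ it is the shear flow generated by the magnetic stress. Theorem \ref{thm:sharp}(i) does not exclude a longer description in coordinates adapted to that flow. We leave this open, as well as optimality for $\alpha=0$, $s<\frac12$ and the dependence of the constants on $\nu$.
\item For the ideal equations, stability up to times of order $\eps^{-1}$ for $s>\frac12$ is due to Knobel \cite{K}. There the current grows only linearly in $t$. The inviscid, resistive case is studied in \cite{KZ,ZZ}. A similar trade-off between the Gevrey index and the size of the data appears for the Navier--Stokes equations in \cite{LMZ}.
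\item The decreasing Gevrey radius and the paraproduct method go back to \cite{MV,BM}, and the weight $\tilde g$ below is a variant of one in \cite{DKZ}. The new ingredient in Theorem \ref{thm:main} is to treat the Monge--Amp\`ere expression $\det\nabla^2\phi$ as a separate unknown near the critical times. This is motivated by the analogy between magnetic and viscoelastic stresses \cite{OP}.
\item Echo chains were constructed for other equations in \cite{B,DM,DZ,Z}. We compute only one Taylor coefficient of the solution map, in the spirit of \cite{BT}, and pass to real solutions by complex analysis.
\end{itemize}

The article is organized in the following way.
\begin{itemize}
\item Section \ref{sec:linear} treats the linear problem and introduces the new unknown.
\item Section \ref{sec:res} explains the exponent $p(s)$ and bounds the velocity in terms of $\phi$.
\item Section \ref{sec:boot} proves \eqref{eq:stab}.
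\item Section \ref{sec:growth} proves \eqref{eq:growth} and Theorem \ref{thm:sharp}(i).
\item Section \ref{sec:echo} proves Theorem \ref{thm:sharp}(ii).
\end{itemize}

\section{Linear Estimates and an Adapted Unknown}\label{sec:linear}

The Fourier transform is normalized so that products become convolutions. We identify multipliers with their symbols, and $\|\cdot\|$ is the $L^2$ norm. For frequencies $X=(k,\eta)$ and $Z=(k_Z,\eta_Z)$ put
\begin{gather*}
|X|=|k|+|\eta|,\qquad \jb{\,\cdot\,}=1+|\cdot|,\qquad X\times Z=k\eta_Z-\eta k_Z,\\
X\cdot_tZ=kk_Z+(\eta-kt)(\eta_Z-k_Zt),\qquad |X|_t^2=X\cdot_tX,\qquad g(t,X)=k^2/|X|_t^2 .
\end{gather*}
We often use that $\int_0^\infty g\,dt\le\pi$, that $|\p_t\log|X|_t|\le\sqrt g$, and that
\begin{equation}\label{eq:elem}
|X|_t\le\jb t|X|,\qquad |X|\le2\jb t|X|_t,\qquad \jb t\le2\jb X|X|_t\ \text{ if }k\ne0 .
\end{equation}

With $\varphi=-\ii\hat\phi$, $u=\hat w$ and $F=\ii\widehat{\{\psi,\phi\}}$, the system \eqref{eq:NL} becomes
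\begin{equation}\label{eq:ODE}
\p_t\varphi=-\alpha k|X|_t^{-2}u+F,\qquad \p_tu=-|X|_t^2(\nu u-\alpha k\varphi+\hat S).
\end{equation}
Let $\calK(t,\tau)=|X|_\tau^2\exp(-\nu\int_\tau^t|X|_{t'}^2\,dt')$, so that $\int_0^t\calK\,d\tau\le1/\nu$. Then
\begin{equation}\label{eq:duh}
u(t)=e^{-\nu\int_{t_0}^t|X|_{t'}^2dt'}u(t_0)+\int_{t_0}^t\calK(t,\tau)(\alpha k\varphi-\hat S)(\tau)\,d\tau .
\end{equation}

\begin{lemma}\label{lem:lin}
Let $(\varphi,u)$ solve \eqref{eq:ODE}. In {\rm(i)} and {\rm(ii)} let $k\neq0$ and $\sm=|\varphi|+|u|/|k|$, and take suprema over $[t_0,t]$.
\begin{itemize}
\item[(i)] $\sup\sm\lesssim\sm(t_0)+\int_{t_0}^t|F|+|k|^{-1}\sup|\hat S|$.
\item[(ii)] With $\mathcal E(t,\tau)=\exp(-\frac{\alpha^2}\nu\int_\tau^tg)$,
\[
\varphi(t)=\mathcal E(t,t_0)\varphi(t_0)+\int_{t_0}^t\mathcal E(t,\tau)\Big(F+\frac{\alpha g}{\nu k}\hat S\Big)d\tau+O(k^{-2}\sup\sm).
\]
\item[(iii)] There is $L_0=L_0(\nu)$ such that, for any $X$ and any weight $P>0$ with $\p_t\log P\le2\sqrt g-2L_0g$,
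\[
\p_t(P|\hat v|^2)+\tfrac\nu2P|\hat w|^2\le\nu^{-1}P|\alpha k\varphi-\hat S|^2 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
For (i), insert the bound on $u$ from \eqref{eq:duh} into $|\p_t\varphi|\le|\alpha|g|u|/|k|+|F|$ and use Gronwall's inequality.

For (ii) we use a variant of the good unknowns of \cite{MSZ,DKZ}. The function $\varphi^\sharp=\varphi-\frac{\alpha k}\nu|X|_t^{-4}u$ differs from $\varphi$ by $O(k^{-2}\sm)$ and solves
\[
\p_t\varphi^\sharp=-\tfrac{\alpha^2}\nu g\varphi^\sharp+F+\tfrac{\alpha g}{\nu k}\hat S+O(k^{-2}g\,\sm).
\]

For (iii), note that $|\hat v|=|u|/|X|_t$ and $\p_t|u|^2+\nu|X|_t^2|u|^2\le\nu^{-1}|X|_t^2|\alpha k\varphi-\hat S|^2$. It remains to check $4\sqrt g\le\frac\nu2|X|_t^2+2L_0g$. This holds for large $L_0$, since $|X|_t^2\ge1/g$ if $k\ne0$.
\end{proof}

Let $\phi^{lin}$ be the solution with $F=S=0$. By (i) and \eqref{eq:elem}, $\phi^{lin}_{\neq}$ has a limit $\phi_\infty$, and
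\begin{equation}\label{eq:scat}
|\hat\phi^{lin}(t)-\hat\phi_\infty|\lesssim\sm(0)\int_t^\infty g\lesssim\sm(0)\jb X^4\jb t^{-1}\qquad(k\neq0).
\end{equation}
If $v_{in}=0$, then $|\hat\phi_\infty|\approx|\hat\phi_{in}|$ whenever $-\eta/k$ is large, by \eqref{eq:scat}, or $|k|$ is large, by (ii). So there are many data with $\phi_\infty\ne0$.

We now introduce the new unknown and the magnetic stress in the moving frame:
\[
n=2\big((\p_x\p_y\phi)^2-\p_x^2\phi\,\p_y^2\phi\big),\qquad H=(\alpha-\p_y\phi,\p_x\phi),\qquad \Sigma=H\otimes H .
\]

\begin{lemma}\label{lem:n}
With $(\p_1,\p_2)=(\p_x,\p_y)$, solutions of \eqref{eq:NL} satisfy
\begin{align}
\p_xS^\phi&=\{\phi,\p_x\phi\}-\Delta_t^{-1}\p_y^tn,\label{eq:id1}\\
\p_tn+\{\psi,n\}&=\textstyle\sum_{i,l}\{\p_i\p_l\psi,\Sigma_{il}\}.\label{eq:id2}
\end{align}
\end{lemma}

\begin{proof}
The field $f=b\cdot\nabla_tb$ has $\nabla_t^\perp\cdot f=\Delta_tS^\phi$ and $f^y=\{\phi,\p_x\phi\}$. Also $\nabla_t\cdot f=n$, since $\det\nabla_t^2\phi=\det\nabla^2\phi$. So \eqref{eq:id1} is the identity $\p_x\nabla_t^\perp\cdot f=\Delta_tf^y-\p_y^t\nabla_t\cdot f$.

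Next let $U=\nabla^\perp\psi$ and $D_t=\p_t+U\cdot\nabla$. Since $\phi-\alpha y$ is transported by $U$, we have $D_tH=H\cdot\nabla U$, and $D_t$ commutes with $H\cdot\nabla$. Hence $f'=H\cdot\nabla H$ solves $D_tf'=f'\cdot\nabla U+\sum\Sigma_{il}\p_i\p_lU$. Take the divergence and use $\dive f'=n$. The terms $\sum\p_iU^l\p_lf'^{\,i}$ on the two sides cancel, and \eqref{eq:id2} remains.
\end{proof}

We also record the symbols of the quadratic terms. With $Y=X-Z$,
\begin{equation}\label{eq:symb}
\begin{gathered}
\hat S^\phi(X)=-\frac12\int(Z\times X)\Big(1-\frac{2X\cdot_tZ}{|X|_t^2}\Big)\hat\phi(Y)\hat\phi(Z)\,dZ,\\
\hat n(X)=-\int(X\times Z)^2\hat\phi(Y)\hat\phi(Z)\,dZ,\qquad |\hat S^v|\lesssim|\hat v|*|\hat v_{\neq}| .
\end{gathered}
\end{equation}
The first two integrands are symmetric in $Y$ and $Z$. The last bound holds because $\{\psi,w\}=\nabla_t^\perp\cdot\nabla_t\cdot(v\otimes v)$ and $v_0\otimes v_0$ does not contribute.

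\section{Nonlinear Resonances and Bounds on the Velocity}\label{sec:res}

\subsection{The resonance mechanism}
This subsection is heuristic and is not used in the proofs. Let $\phi$ be $\eps\cos x$ plus modes $\phi_k$ with a large vertical frequency $\eta$. By \eqref{eq:id1}, near the critical time $t=\eta/k$ the mode $\psi_k$ is driven by
\[
n_k\approx-\eps\eta^2(\phi_{k+1}+\phi_{k-1}).
\]
In turn it acts on the two neighbors through $\p_t\phi_{k\pm1}\approx\mp\frac12\eps\eta\,\psi_k$.

The model in \cite{DKZ} keeps one neighbor only. It therefore contains a feedback loop, which produces a factor $\exp(\eps^2t^3/k)$. In the full system the two contributions to $n_k$ cancel. This is visible in \eqref{eq:id2}, since a bracket with a function of $y$ alone costs a factor $k$ and not $\eta$.

What remains is a transfer from $\phi_{k+1}$ to $\phi_k$ with the factor $\eps t^2/k$. Up to time $T$ this gives a total growth $\exp(c\,\eps T^2)$ at frequencies $\eta\approx\eps T^3$. Gevrey regularity compensates for it if $\eps T^2\lesssim(\eps T^3)^s$, that is, if $\eps^{1-s}T^{2-3s}\lesssim1$.

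Separately, the magnetic stress generates a shear $w_0\approx\eps^2t$. Its time integral is of order one when $t\approx\eps^{-1}$.

\subsection{Bounds on the velocity}
Let $\Lambda(t,X)\ge0$ be nonincreasing in $t$ and subadditive in $X$. Put
\[
\|f\|_m=\|\jb X^me^\Lambda\hat f\|,\qquad \|f\|_{lo}=\|\jb X^7e^\Lambda\hat f\|_{L^1}\lesssim\|f\|_9 .
\]

\begin{lemma}\label{lem:vel}
Suppose that $\eps T\le K$, $\|v_{in}\|_{20}\le M\eps$ and $\|\phi\|_{20}\le M\eps$ on $[0,T]$. If $\eps$ is small in terms of $K$ and $M$, then on $[0,T]$, with constants depending on $K$ and $M$,
\begin{gather*}
\|w\|_{10}+\jb t^2\|\psi_{\neq}\|_8\lesssim\eps,\qquad |\hat S|\lesssim\eps^2\jb t\jb X^{-16}e^{-\Lambda},\\
\|v_0\|_{10}\lesssim\eps+\eps^2\jb t^{5/4},\qquad \|v_0\|_{lo}\lesssim\eps+\eps^2\jb t\log(2+t).
\end{gather*}
\end{lemma}

\begin{proof}
By \eqref{eq:elem}, the symbol of $S^\phi$ is $\lesssim(\jb X^2+\jb t)\jb Z^2$. Restricting to $|Z|\le|Y|$ by symmetry gives $|\hat S^\phi|\lesssim\eps^2\jb t\jb X^{-18}e^{-\Lambda}$. Thus $\|S^\phi\|_{16}\lesssim\eps$. Also $\|S^v\|_{16}\lesssim\|v\|_{16}\|v_{\neq}\|_{16}\le\|v\|_{16}\|w\|_{16}$.

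Apply Lemma \ref{lem:lin}(iii) with $P=\jb X^{32}\exp(2\Lambda-2L_0\int_0^tg)$. The contribution of $S^v$ is absorbed as long as $\|v\|_{16}$ is small, so by continuity $\|v\|_{16}^2\lesssim\eps^2\jb t$. This gives the bound on $\hat S$, and $\|\alpha\p_x\phi+S\|_{16}\lesssim\eps$.

For $k\ne0$, \eqref{eq:elem} yields
\[
\calK(t,\tau)\lesssim\jb X^6\jb\tau^2\Big(1+\int_\tau^t\jb{t'}^2dt'\Big)^{-2}.
\]
The factor after $\jb X^6$ has integral at most $1$ in $\tau$. So \eqref{eq:duh} gives $\|w_{\neq}\|_{10}\lesssim\eps$, and \eqref{eq:elem} gives the bound on $\psi_{\neq}$.

For $k=0$, \eqref{eq:duh} gives
\[
|\hat w_0(t,\eta)|\le|\hat w_{0}(0,\eta)|+C\eps^2\jb t\min(1,\eta^2t)\jb\eta^{-16}e^{-\Lambda}.
\]
The remaining bounds follow by integration in $\eta$, since $|\hat v_0|=|\hat w_0|/|\eta|$.
\end{proof}

\section{Nonlinear Stability: Energy Functional and Bootstrap}\label{sec:boot}

Let $r=\min(s,\frac12)$ and $T\ge2$ with $\eps T\le1$, and put $\Gamma=\eps^{1-r}T^{2-3r}$. If $T=\delta\eps^{-p(s)}$ with $\delta\le1$, then $\eps T+\Gamma\le2\sqrt\delta$. With $c_0=(\lambda_1-\lambda_2)/6$ and a large constant $L$, define
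\begin{gather*}
\Lambda=\Big(\frac{2\lambda_1+\lambda_2}3-c_0\sqrt{\jb t/T}\Big)\jb X^s,\qquad
\mu=\frac{\jb X^s}{\sqrt{T\jb t}},\qquad \omega=\jb k+\frac{|\eta|}T,\\
\tilde g(t,k,\eta)=\sum_{l\in\Z}\frac{g(t,k+l,\eta)}{\jb l^4},\qquad
A=\jb X^{20}\exp\Big(\Lambda-L\int_0^t\tilde g\Big),\\
\gamma=g+\mu,\qquad\tilde\gamma=\tilde g+\mu .
\end{gather*}
Then $\|Af\|\approx\|f\|_{20}$, $\Lambda\ge\lambda_2\jb X^s$ and $-2\p_tA/A=c_0\mu+2L\tilde g$.

We need $n$ only near the critical times. Choose a smooth $\chi_0:[0,\infty)\to[0,1]$ with $\chi_0=1$ on $[0,\frac18]$, $\chi_0=0$ on $[\frac14,\infty)$ and $|\chi_0'|\lesssim\chi_0^{1/2}$. Set
\[
\chi=\chi_0(|X|_t/\jb t)\mathbf 1_{k\ne0},\qquad \hat h=\chi|k|^{-3}\hat n .
\]
The energy and the dissipation are, for a small $\beta\in(0,1]$,
\begin{align*}
E&=\|A\phi\|^2+\|Ah\|^2+\beta\|\sqrt\gamma A\omega^{-1}v\|^2,\\
\calD&=\|\sqrt{\tilde\gamma}A\phi\|^2+\|\sqrt{\tilde\gamma}Ah\|^2+\|\sqrt\gamma A\omega^{-1}w\|^2 .
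\end{align*}
Since $h(0)=0$, \eqref{eq:data} gives $E(0)\le C_*\eps^2$ with $C_*$ independent of $\beta$ and $L$. The bootstrap hypothesis is
\begin{equation}\label{eq:Bh}\tag{B}
E(t)\le2C_*\eps^2 .
\end{equation}
Under \eqref{eq:Bh}, Lemma \ref{lem:vel} applies, and so $\|\phi\|_{lo}+\|h\|_{lo}+\|w\|_{lo}\lesssim\eps$.

Smooth solutions exist locally and persist while $\|(\phi,v)\|_{H^{10}}$ is bounded, by the standard energy method. To make $E$ finite and continuous a priori, replace $\jb X^s$ by $\min(\jb X^s,R)$ with $R\ge T^2$ in $\Lambda$, in $\mu$ and in Lemma \ref{lem:w}(iii). All estimates are uniform in $R$, and one lets $R\to\infty$ at the end. We suppress this from the notation.

\begin{prop}\label{prop:NL}
Under \eqref{eq:Bh}, for $t\le T$ and with constants depending on $\beta$ and $L$,
\begin{align}
|\re\jb{A\{\psi,\phi\},A\phi}|&\lesssim\eps T\,\calD,\label{eq:NL1}\\
\|\sqrt\gamma A\omega^{-1}S\|&\le\|\sqrt\gamma Ah\|+C\eps T\sqrt{\calD},\label{eq:NL2}\\
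|\re\jb{A\p_th,Ah}|&\lesssim\big(\eps T+(\eps T)^r\Gamma+\Gamma\big)\calD .\label{eq:NL3}
\end{align}
\end{prop}

\begin{proof}[Proof of \eqref{eq:stab}]
For $L\ge L_0$, Lemma \ref{lem:lin}(iii) applies to $P=\gamma A^2\omega^{-2}$, because $\p_t\gamma\le2\sqrt g\,\gamma$. By Lemma \ref{lem:w}(ii) below, $|k\hat\psi|\lesssim\sqrt{g\gamma}\,|\hat w|/\omega$. Therefore
\begin{align*}
&\frac{dE}{dt}+\|(c_0\mu+2L\tilde g)^{1/2}A(\phi,h)\|^2+\frac{\beta\nu}2\|\sqrt\gamma A\omega^{-1}w\|^2\\
&\quad\le C_0\|\sqrt gA\phi\|\,\|\sqrt\gamma A\omega^{-1}w\|+C_0\beta\|\sqrt\gamma A(\phi,h)\|^2+C(\eps T+\Gamma)\calD ,
\end{align*}
where $C_0$ depends only on $\alpha$ and $\nu$.

Choose $\beta$ with $C_0\beta\le c_0/2$. Since $g\le\tilde g$, we can then choose $L$ so large that the first two terms on the right are absorbed and a multiple of $\calD$ remains on the left. Finally take $T=\delta\eps^{-p(s)}$ with $\delta$ small. Then $E$ is nonincreasing while \eqref{eq:Bh} holds, so \eqref{eq:Bh} holds on $[0,T]$. Lemma \ref{lem:vel} gives the rest of \eqref{eq:stab}.
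\end{proof}

\subsection{Weights and the resonant set}
In the rest of this section $X=Y+Z$ with $|Z|\le|Y|$. Thus $Y$ is the high and $Z$ the low frequency. The next lemma is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:w}
For $t\le T$ the following hold.
\begin{itemize}
\item[(i)] $A(X)+A(Z)\lesssim A(Y)e^{\Lambda(Z)}$. The ratios $\omega(X)/\omega(Y)$ and $\mu(X)/\mu(Y)$ lie between $\jb Z^{-1}$ and $\jb Z$. Moreover $\gamma(X)\lesssim\jb Z^6\tilde\gamma(Y)$ and $\gamma(Y)\lesssim\jb Z^6\tilde\gamma(X)$.
\item[(ii)] $\jb X^s\le2T\mu$ and $|X|+\jb t\lesssim T\omega$. If $k\ne0$, then $\omega^2\lesssim\gamma|X|_t^2$.
\item[(iii)] $|Y\times Z|\,|A(X)-A(Y)|\lesssim|Z|_t^2\jb Z^4e^{\Lambda(Z)}(\jb X\jb Y)^{s/2}A(Y)$.
\end{itemize}
\end{lemma}

By (i) and Young's inequality, $A$ can be moved from $X$ to $Y$, and up to seven powers of $\jb Z$ can be absorbed in the norm $\|\cdot\|_{lo}$ of the low frequency factor. We do this without further comment.

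The cutoff $\chi$ is supported in the resonant set $\calR_t=\{k\ne0,\ |X|_t\le\jb t/4\}$. On this set
\begin{equation}\label{eq:res}
t\ge3,\quad |X|_t\le t/3,\quad \jb X\approx|k|t,\quad \omega\approx|k|,\quad |\p_t\chi|\lesssim\frac{|k|}t\chi^r .
\end{equation}
Moreover $|\p_\eta\chi|\lesssim1/t$ everywhere. For $X\in\calR_t$ put $\mu_*=\frac{|k|}t\big(\frac{\eps t^2}{|k|}\big)^{1-r}=\eps^{1-r}t^{1-3r}(|k|t)^r$. Since $r\le\frac12$ and $|k|\le t$,
\begin{equation}\label{eq:mustar}
\mu_*\lesssim\Gamma\,(t/T)^{\frac32-3r}\mu\le\Gamma\mu,\qquad \eps|k|\le(\eps T)^r\mu_* .
\end{equation}

\subsection{Nonlinear estimates}

\subsubsection{The transport terms}
We prove the following more general form of \eqref{eq:NL1}. For $f\in\{\phi,h\}$, and for $\psi$ or $\psi_0$ in the first slot,
\begin{equation}\label{eq:trans}
|\re\jb{A\{\psi,f\},Af}|\lesssim\eps T\,\calD .
\end{equation}
As $\psi$ is real, we may subtract $\jb{\{\psi,Af\},Af}=0$.

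Suppose $\psi$ is at the low frequency. Since $|Z|_t^2|\hat\psi(Z)|=|\hat w(Z)|$, Lemma \ref{lem:w}(iii) gives the bound $\|w\|_{lo}\|\jb X^{s/2}Af\|^2\lesssim\eps T\calD$.

Suppose $\psi$ is at the high frequency. We claim that
\[
|Y\times Z|\,|\hat\psi(Y)|\lesssim T\gamma(Y)\jb Z\,\frac{|\hat w(Y)|}{\omega(Y)} .
\]
For $k_Y\ne0$ this follows from Lemma \ref{lem:w}(ii). For $k_Y=0$ the left side vanishes unless $k_Z\neq0$. In that case $|\eta_Y|\ge1$, so $\omega(Y)\lesssim|\eta_Y|$, and we use $1\lesssim T\gamma$. Finally $\gamma(Y)\lesssim\jb Z^3\sqrt{\gamma(Y)\tilde\gamma(X)}$, which gives the bound $T\|f\|_{lo}\calD$.

\subsubsection{The forcing of the vorticity}
If $k=0$ or $|X|_t\ge\jb t/8$, the symbol of $S^\phi$ is $\lesssim(|X|+\jb t)\jb Z^2$. This controls $(1-\chi)\hat S^\phi$.

For $\chi\hat S^\phi$ we use \eqref{eq:id1}. The symmetrized symbol of $\p_x^{-1}\{\phi,\p_x\phi\}$ has size
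\[
|X\times Z|\,\frac{|k_Y-k_Z|}{2|k|}\lesssim|X|\jb Z^2 ,
\]
and the term with $n$ is at most $\chi k^{-2}|\hat n|\le\omega|\hat h|$. Altogether
\[
|\hat S^\phi(X)|\le\omega|\hat h(X)|+CT\omega\int_{|Z|\le|Y|}\jb Z^2|\hat\phi(Y)||\hat\phi(Z)| .
\]
Since $\sqrt{\gamma(X)}\lesssim\jb Z^3\sqrt{\tilde\gamma(Y)}$, this gives \eqref{eq:NL2} for $S^\phi$.

For $S^v$, note that $\gamma\le1+\mu\lesssim T\gamma$, and that $(1+\mu)|X|_t^{-2}\le\gamma$ if $k\neq0$. By \eqref{eq:symb},
\[
\|\sqrt\gamma A\omega^{-1}S^v\|\lesssim\|\sqrt{1+\mu}\,A\omega^{-1}v\|\,\|\sqrt{1+\mu}\,A\omega^{-1}v_{\neq}\|\lesssim\eps\sqrt T\sqrt\calD .
\]

\subsubsection{The equation for $h$}
By \eqref{eq:id2}, $\p_th+\{\psi_0,h\}=Q_1+Q_2+Q_3$, where
\begin{gather*}
Q_1=\p_t\chi\,|k|^{-3}n,\qquad Q_2=\{\psi_0,h\}-\chi|k|^{-3}\{\psi_0,n\},\\
Q_3=\chi|k|^{-3}\Big(\sum\{\p_i\p_l\psi,\Sigma_{il}\}-\{\psi_{\neq},n\}\Big).
\end{gather*}
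The transport term is covered by \eqref{eq:trans}. We pair the $Q_i$ with $h$, so only $X\in\calR_t$ matters, and \eqref{eq:res} is available.

\smallskip\noindent\emph{Bound on $Q_1$.}
Put $\tilde n=\eps^{-1}\jb X^{-2}|\hat n|$. By \eqref{eq:symb}, $\|\sqrt\mu A\tilde n\|\lesssim\|\sqrt\mu A\phi\|$. On $\calR_t$ we have $|k|^{-3}|\hat n|\approx\frac{\eps t^2}{|k|}\tilde n$, hence
\begin{equation}\label{eq:Q1}
|\hat Q_1|\lesssim\frac{|k|}t|\hat h|^r\big(|k|^{-3}|\hat n|\big)^{1-r}\lesssim\mu_*\big(|\hat h|+\tilde n\big).
\end{equation}
By \eqref{eq:mustar}, the contribution of $Q_1$ is $\lesssim\Gamma\calD$. This is the only source of the last term in \eqref{eq:NL3}.

\smallskip\noindent\emph{Bound on $Q_2$ and $Q_3$ with $\psi$ at the low frequency.}
The Lipschitz bound on $\chi$ gives $|\hat Q_2|\lesssim k^{-2}t^{-1}|\hat w_0|*|\hat n|$. Let $\Sigma'=\Sigma-\alpha^2e_1\otimes e_1$, and recall that $\Sigma_{22}=(\p_x\phi)^2$ is quadratic. Then
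\[
d:=\jb X^{-1}\big(|\hat\Sigma'|+\eps^{-1}|\hat\Sigma_{22}|\big)+\tilde n\qquad\text{satisfies}\qquad\|Ad\|\lesssim\|A\phi\| .
\]
We have $\jb Y+|X\times Z|\lesssim|k|t\jb Z$. Each term is bounded by $\jb Z^6|\hat w(Z)|d(Y)$ times a factor, as follows.
\begin{itemize}
\item If $k_Z\ne0$, then $|\hat\psi(Z)|\lesssim t^{-2}\jb Z^2|\hat w(Z)|$. The factor is $|k|^{-1}$ for the terms with $\Sigma$ and $\eps t$ for the term with $n$.
\item If $k_Z=0$, only $Q_2$ and $\{\p_y^2\psi_0,\Sigma_{22}\}$ are present. Both have a factor at most $\eps t$.
\end{itemize}
The total contribution is $\lesssim\eps\|A\phi\|\|Ah\|\lesssim\eps T\calD$.

\smallskip\noindent\emph{Bound on $Q_2$ and $Q_3$ with $\psi$ at the high frequency.}
Let $d'=\eps^{-1}|\hat\Sigma'|+\eps^{-2}(|\hat\Sigma_{22}|+|\hat n|)$, so that $\|\jb X^7e^\Lambda d'\|_{L^1}\lesssim1$. We have $|k_Y|+\omega(Y)\lesssim|k|\jb Z$ and $|\eta_Y|\lesssim|k|t\jb Z$. Using $\eps t\le1$,
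\[
k_Y^2|\hat\Sigma'_{11}(Z)|+|k_Y\eta_Y||\hat\Sigma_{12}(Z)|+\eta_Y^2|\hat\Sigma_{22}(Z)|+|\hat n(Z)|\lesssim\eps t\,k^2\jb Z^2d'(Z).
\]
So this part of $\hat Q_3$ is bounded by
\[
\int\eps t\,\frac{|X\times Z|}{|Y|_t^2}\,\jb Z^3d'(Z)\,\frac{|\hat w(Y)|}{\omega(Y)} .
\]
\begin{itemize}
\item If $k_Z=0$, then $|X\times Z|=|k||Z|$ and $k_Y=k$. The multiplier is at most $\eps t\,g(Y)\jb Z^4$, which contributes $\eps T\calD$. This is the cancellation described in Section \ref{sec:res}.
\item If $k_Z\ne0$, then $|Y|_t\gtrsim t/\jb Z$. Indeed, if $|Z|\le t/3$, then $|Y|_t\ge|Z|_t-|X|_t\ge t/3$. Otherwise $|Y|\ge|Z|\ge1$, and so $|Y|_t\ge1$. The multiplier is therefore $\lesssim\eps|k|\jb Z^6$. By \eqref{eq:mustar} it contributes $(\eps T)^r\Gamma\calD$.
\end{itemize}
The corresponding part of $Q_2$ has multiplier $\lesssim\eps^2\jb Z$ and is covered by the second case. This proves \eqref{eq:NL3} and Proposition \ref{prop:NL}. \qed

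\section{Nonlinear Instability: Growth of the Current and the Mean Flow}\label{sec:growth}

In this section we use Lemma \ref{lem:vel} with $\Lambda=0$. It gives
\begin{equation}\label{eq:free}
\|\p_t\phi+v_0\p_x\phi\|_{H^2}\lesssim\eps\jb t^{-2}.
\end{equation}
For $m=1,2$ let $\varrho_m[f](y)=\|\p_x^mf(\cdot,y)\|_{L^2(\T)}$.

\begin{lemma}\label{lem:asym}
Under the assumptions of Lemma \ref{lem:vel},
\[
\|\varrho_m[\phi(t)]-\varrho_m[\phi_\infty]\|_{L^2(\R)}\lesssim\eps\big(\jb t^{-1}+\eps^{1/2}\big).
\]
\end{lemma}

\begin{proof}
For $t\le\eps^{-1/2}$, Lemma \ref{lem:vel} gives $\|\{\psi,\phi\}\|_{H^2}\lesssim\eps^2$ and $|\hat S|\lesssim\eps^{3/2}\jb X^{-16}$. Lemma \ref{lem:lin}(i), applied to the difference from the linear solution, shows that $\|(\phi-\phi^{lin})_{\neq}\|_{H^2}\lesssim\eps^{3/2}$. Now use \eqref{eq:scat}.

For $t\ge\eps^{-1/2}$, note that transport by $v_0(t,y)\p_x$ leaves $\varrho_m$ unchanged. By \eqref{eq:free}, $\varrho_m[\phi]$ changes by $O(\eps^{3/2})$ in $L^2$ after time $\eps^{-1/2}$.
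\end{proof}

Since $\|j-t^2\p_x^2\phi\|\lesssim\eps\jb t$ and $\|b-t\p_x\phi\,e_1\|\lesssim\eps$, Lemma \ref{lem:asym} implies \eqref{eq:growth}. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:sharp}(i)]
Suppose that $\|\phi\|_{H^{20}}\le M\eps$ on $[0,K/\eps]$ along a sequence $\eps\to0$. Then Lemmas \ref{lem:vel} and \ref{lem:asym} apply. Put $q=\mathbb P_0(\p_x\phi)^2$ and $q_*=\eps^{-2}\mathbb P_0(\p_x\phi_\infty)^2$. The function $q_*$ is smooth, nonzero and independent of $\eps$, and
\[
\|q-\eps^2q_*\|_{L^1}\lesssim\eps^2(\jb t^{-1}+\eps^{1/2}).
\]
Averaging $S$ in $x$ gives
\[
S_0=\mathbb P_0\big(\p_x\phi\,\p_y^t\phi-\p_x\psi_{\neq}\,\p_y^t\psi_{\neq}\big)=-\eps^2t\,q_*+O_{L^1}(\eps^{3/2}).
\]
Hence by \eqref{eq:duh},
\[
\hat w_0(t,\eta)=e^{-\nu\eta^2t}\hat w_0(0,\eta)+\eps^2\hat q_*(\eta)\int_0^t\eta^2e^{-\nu\eta^2(t-\tau)}\tau\,d\tau+O(\eps^{3/2}).
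\]
For $0<\tau\le K$ and $\eta\ne0$ it follows that $\eps^{-1}\hat w_0(\tau/\eps,\eta)\to\tau\hat q_*(\eta)/\nu$. By dominated convergence,
\[
\eps^{-3}\int(w_0q)(\tau/\eps,y)\,dy\to\frac\tau\nu\|q_*\|_{L^2(\R)}^2 ,
\]
and the left side is uniformly bounded.

Now consider $\mathcal P=\iint\p_x\phi\,\p_y\phi$. By \eqref{eq:free},
\[
\frac{d\mathcal P}{dt}=2\pi\int w_0q\,dy+O(\eps^2\jb t^{-2}).
\]
Integrating from $\eps^{-1/2}$ to $K/\eps$ and using $|\mathcal P|\le M^2\eps^2$, we find $\frac\pi\nu K^2\|q_*\|^2\le2M^2$. Thus $M\ge cK$.
\end{proof}

\section{Nonlinear Instability: Echo Chains}\label{sec:echo}

Throughout this section $0<s<\frac12$ and $p=p(s)$. We first show that the solution is a bounded holomorphic function of two amplitudes in the data. We then show that one of its Taylor coefficients is almost as large as this bound allows.

\subsection{Stability for complex data}
Data that are analytic in $x$ with a large radius $\sigma$ are stable for longer. Put $T=\delta(\eps e^{-2\sigma})^{-p}$ and
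\begin{gather*}
\rho(t,X)=\sigma|k|+\eps|\log\eps|\Big(\frac{\jb X}{\jb t}+(T-t)|k|\Big),\\
B(t,X)=\begin{cases}e^{2\sigma}&\text{if }|\eta|\ge(|k|+\frac12)\max(t,\sqrt T),\\1&\text{otherwise.}\end{cases}
\end{gather*}

\begin{prop}\label{prop:complex}
For $\lambda>0$ there is $\delta>0$ such that the following holds for all $\sigma\ge1$ and $\eps\le\eps_0(\sigma)$. Let $v_{in}=0$, and let $\phi_{in}=\sum_Jz^J\phi_J$ be a polynomial in $z=(z_1,z_2)$ without constant term. Suppose the $\hat\phi_J$ have compact support and
\[
\sum_J\jb J^2\big\|B(0)e^{\lambda\jb X^s+\rho(0)}\hat\phi_J\big\|\le\eps .
\]
Then the power series solution of \eqref{eq:NL} converges for $|z_1|,|z_2|\le1$ and $t\le T$, and $\|(\phi,w)\|_{\calG^{s,\lambda/2}}\lesssim_\sigma\eps$.
\end{prop}

\begin{proof}
Let $\mathcal H$ be the algebra of polynomials in $z$ modulo terms of degree greater than $D$, with the Hilbert norm $|\sum c_Jz^J|^2=\sum\jb J^4|c_J|^2$. It satisfies $|f_1f_2|\lesssim|f_1||f_2|$ uniformly in $D$. Over $\mathcal H$, \eqref{eq:NL} is a finite triangular system of linear equations. So it has a global solution with compact Fourier support.

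We repeat the energy estimate of Section \ref{sec:boot} for this $\mathcal H$-valued solution, with radii $\lambda$ and $\lambda/2$. We replace $\Lambda$ by $\Lambda+\rho$ and $A$ by $Be^\rho A$. Both $B$ and $\rho$ are nonincreasing in $t$, $B$ is bounded, and $\rho$ is subadditive. The linear terms are diagonal in frequency, so $\beta$, $L$ and $C_*$ do not depend on $\sigma$.

The nonlinear estimates used only absolute values, except for \eqref{eq:trans} with $\psi$ at the low frequency. They remain valid with constants depending on $\sigma$. Now $\Gamma=O_\sigma(1)$, and $\eps T$ tends to zero like a power of $\eps$. So all these terms are negligible, except that of $Q_1$. Two terms remain to be treated.

\smallskip\noindent\emph{Transport with $\psi$ at the low frequency.} Lemma \ref{lem:vel} gives $\|w\|_{lo}+\|v_0\|_{lo}\lesssim_\sigma\eps$. Without any commutator, this part of \eqref{eq:trans} is bounded by
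\[
C_\sigma\eps\,\big\|(\jb X\jb t^{-2}+|k|)^{1/2}Af\big\|^2 .
\]
For small $\eps$ it is absorbed by the new damping term $\|\sqrt{-\p_t\rho}\,Af\|^2$.

\smallskip\noindent\emph{The term $Q_1$.} For $t\le\sqrt T$ it is negligible, by the factor $(t/T)^{3/2-3s}$ in \eqref{eq:mustar}. For $t\ge\sqrt T$ we claim that
\begin{equation}\label{eq:gain}
\|\mathbf 1_{\calR_t}\sqrt\mu A\jb X^{-2}n\|\le C\eps e^{-2\sigma}\|\sqrt\mu A\phi\|
\end{equation}
with $C$ independent of $\sigma$. For $X\in\calR_t$ we have $B(X)=1$, so for $|Z|\le|Y|$,
\[
A(X)\le CA(Y)e^{(\Lambda+\rho)(Z)}\,\frac{e^{-\sigma(|k_Y|+|k_Z|-|k|)}}{B(Y)} .
\]
If $k_Z=0$ or $|Z|\ge t/6$, then $(X\times Z)^2\lesssim t^{-1}\jb X^2\jb Z^3$, and $t^{-1}\le e^{-2\sigma}$ for small $\eps$. Otherwise there are two cases.
\begin{itemize}
\item If $|k_Y|\ge|k|$, then $|k_Y|+|k_Z|-|k|$ is positive and even, so it is at least $2$.
\item If $|k_Y|<|k|$, then $|\eta_Y|\ge|k|t-\frac t3-\frac t6\ge(|k_Y|+\frac12)t$, so $B(Y)=e^{2\sigma}$.
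\end{itemize}
In every case we gain $e^{-2\sigma}$, which proves \eqref{eq:gain}. So in \eqref{eq:Q1} we may replace $\eps$ by $\eps e^{-2\sigma}$ in both $\tilde n$ and $\mu_*$. The contribution of $Q_1$ is then at most $C\delta^{2-3s}\calD$, with $C$ independent of $\sigma$.

\smallskip
The bootstrap closes for small $\delta$, uniformly in $D$. Let $D\to\infty$ and use $\sum|c_J|\lesssim|\sum c_Jz^J|$.
\end{proof}

\subsection{The leading Taylor coefficient}
By the symmetry $\Phi\mapsto-\Phi$ we may assume $\alpha<0$. Let $\theta=\lambda_2/(20\lambda_1)$, take $\delta$ from Proposition \ref{prop:complex} with $\lambda=\theta\lambda_1$, and let $\sigma$ be large. Define
\begin{gather*}
k_0=\big\lfloor(\lambda_1/\sigma)^{\frac1{1-s}}(\theta T/2)^{\frac s{1-s}}\big\rfloor,\qquad k_1=\lfloor\theta k_0\rfloor,\qquad N=k_0-k_1,\\
\eta_0=\theta k_0T/2,\qquad\bar\eps=\eps e^{-\sigma},\qquad\kappa=\bar\eps T^2/k_0,\qquad\calL=\sigma k_0 .
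\end{gather*}
From now on $o(1)$ refers to $\eps\to0$ with $\sigma$ fixed, and implicit constants do not depend on $\sigma$. Since $2-\frac1p=\frac s{1-s}\in(0,1)$,
\[
\calL=(\lambda_1+o(1))\eta_0^s,\qquad\kappa\approx\sigma^{\frac1{1-s}}e^\sigma ,
\]
and $1/k_0$, $k_0/T$ and $\bar\eps T$ tend to zero like powers of $\eps$.

Let $\bar\phi$ be the real function with horizontal modes $\pm1$ and
\[
\hat{\bar\phi}(-1,\xi)=\ii c_*\bar\eps\,\mathbf 1_{[\xi_0,\xi_0+1]}(\xi).
\]
Here $\xi_0$ is a large and $c_*$ a small constant, both independent of $\sigma$.

\begin{lemma}\label{lem:chain}
There is an interval $I=[\eta_0,\eta_0+Ck_0]$, and there are real functions $\phi^{(0)},\dots,\phi^{(N)}$, with the following properties. Each $\hat\phi^{(l)}$ is supported in $\{|k|=k_0-l,\ |\eta|\in I\}$ and bounded by $e^{o(k_0)}$. For the data
\[
\phi_{in}=z_1\bar\phi+z_2\sum_{l=0}^Nz_1^l\phi^{(l)},\qquad v_{in}=0,
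\]
the coefficient of $z_1^Nz_2$ in $\int_I\hat\phi(T,k_1,\eta)\,d\eta$ has modulus at least $c\,(c\,e^\sigma)^N$, with $c>0$ independent of $\sigma$.
\end{lemma}

\begin{proof}
The coefficient of $z_1^l$ in the solution is supported in $|k|\le l$. Let $(\bar\varphi_l,\bar u_l)$ be its mode $-l$, in the variables of \eqref{eq:ODE}. For $l\le N$, the coefficient of $z_1^lz_2$ is supported in $|k|\ge k_0-l$. Let $(\varphi_k,u_k)$ be its mode $k=k_0-l$.

These extreme modes form a closed triangular system: the sources $F_k,\hat S_k$ of $(\varphi_k,u_k)$ involve only products of $(\bar\varphi_l,\bar u_l)$ with $(\varphi_{k+l},u_{k+l})$. We will take real initial values $\varphi_k(0)$. Then all these functions are real, by \eqref{eq:ODE} and \eqref{eq:symb}. We write $\sm_k$ and $\bar\sm_l$ for the quantities $\sm$ of Lemma \ref{lem:lin}. All inequalities below are pointwise in the vertical frequency.

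\smallskip\noindent\emph{Step 1: the low frequencies.}
For large $\xi_0$, \eqref{eq:scat} gives $\bar\varphi_1=\bar\eps f\,(1+O(\jb t^{-1}))$ with $f\approx c_*\mathbf 1_{[\xi_0,\xi_0+1]}$. We take $c_*$ so small that $\|f\|_{L^1}\le1$.

On the support of $\bar\varphi_l$ we have $|X|_t\approx l\jb t$. So its sources satisfy
\[
\jb t^2|F|+|\hat S|/l\lesssim l\sum_{l'+l''=l}\bar\sm_{l'}*\bar\sm_{l''}.
\]
Lemma \ref{lem:lin}(i) and the bound $4^l$ for the Catalan numbers give, for $l\le k_0$,
\[
l^2\,\bar\sm_l\lesssim\bar\eps\,\vartheta^{l-1}f^{*l},\qquad\vartheta=Ck_0\bar\eps=o(1),
\]
where $f^{*l}$ is the $l$-fold convolution.

Set $f_k=f^{*(k_0-k)}*\mathbf 1_{[\eta_0,\eta_0+1]}$ and $\varphi_{k_0}(0)=f_{k_0}$. All $\varphi_k,u_k$ will be supported in $I$. There $\eta/k=t_k+O(1)$, where $t_k=\eta_0/k$. A frequency $Z$ of $\bar\varphi_l$ satisfies $|Z\times X|\lesssim l\eta_0$. Hence by \eqref{eq:symb},
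\begin{equation}\label{eq:src}
\begin{aligned}
|F_k|&\lesssim\sum_{l\ge1}\Big(\frac{\bar\eps\eta_0}{\jb t^2}+\frac{\bar\eps T}{\jb{t-t_{k+l}}^2}\Big)\vartheta^{l-1}f^{*l}*\sm_{k+l},\\
\frac{|\hat S_k|}k&\lesssim\Big(\bar\eps T+\frac\kappa{\jb{t-t_k}}\Big)\sum_{l\ge1}\vartheta^{l-1}f^{*l}*\sm_{k+l}.
\end{aligned}
\end{equation}
Let $\tau_k=\eta_0/(k+\frac12)$. For $k_1\le k\le k_0$ we have $\tau_k<t_k<\tau_{k-1}<T$, with gaps $\gtrsim T/k_0\to\infty$.

\smallskip\noindent\emph{Step 2: choice of the data.}
On $[0,\tau_{k_0}]$ all modes $k\le k_0$ have $|X|_t\gtrsim T$, $\int g=o(1)$ and $\kappa\jb{t-t_k}^{-1}=o(1)$. The affine map $\varphi_k(0)\mapsto\varphi_k(\tau_{k_0})$ therefore has slope $1+o(1)$. So for $k=k_0-1,\dots,k_1$ in turn we can choose $\varphi_k(0)$ such that
\[
\varphi_k(\tau_{k_0})=0 .
\]
These initial values define the $\phi^{(l)}$.

To bound them, let $\Omega(t)=\exp(C'\bar\eps\eta_0/\jb t)$ with a large constant $C'$, and $M_k=\sup_{t\le\tau_{k_0}}\sm_k/\Omega$. Since $|\p_t\log\Omega|=o(T^2)$, we have $\int_0^t\calK\,\Omega\,d\tau\lesssim\Omega(t)$. Also $\int_t^\infty\bar\eps\eta_0\jb\tau^{-2}\Omega\,d\tau\le\Omega(t)/C'$. We estimate $u_k$ forward from $0$ by \eqref{eq:duh}, and $\varphi_k$ backward from $\tau_{k_0}$ by \eqref{eq:ODE}. With \eqref{eq:src} this gives
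\[
M_k\le\Big(\frac C{C'}+o(1)\Big)\sum_{l\ge1}\vartheta^{l-1}f^{*l}*M_{k+l}\qquad(k<k_0).
\]
Since $M_{k_0}\lesssim f_{k_0}$, induction yields $M_k\lesssim f_k$. Now $\Omega(0)=e^{o(k_0)}$ and $\Omega(\tau_{k_0})=1+o(1)$. Thus $|\varphi_k(0)|\le e^{o(k_0)}$ and $\sm_k(\tau_{k_0})\lesssim f_k$.

\smallskip\noindent\emph{Step 3: the chain.}
Let $a_k=\varphi_k(T)$. We show by downward induction that, for suitable constants $C_1$ and $c_1$:
\begin{itemize}
\item[(a)] $\sm_k\le C_1a_k$ on $[\tau_{k_0},T]$;
\item[(b)] $\varphi_k=(1+o(1))a_k$ on $[\tau_{k-1},T]$;
\item[(c)] $a_k\ge c_1\kappa\,f*a_{k+1}$ if $k<k_0$.
\end{itemize}
We take $\sigma$ so large that $c_1\kappa\ge1$. For $k=k_0$, Lemma \ref{lem:lin} gives $a_{k_0}=(e^{-\pi\alpha^2/\nu}+o(1))f_{k_0}$, as well as (a) and (b).

Let $k<k_0$ and $\tilde a=f*a_{k+1}$. By (c), $f^{*l}*a_{k+l}\le\tilde a$ and $f_k\lesssim\tilde a$. By (a) and \eqref{eq:src}, $\int_{\tau_{k_0}}^T|F_k|=o(1)\tilde a$. The contributions of $S^v$ and of all $l\ge2$ to $\hat S_k/k$ are $o(1)\tilde a$ as well.

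For $l=1$ we have $Z=(-1,\xi)$ with $\xi=O(1)$. With $\varsigma=t-\eta/k$,
\[
(Z\times X)\Big(1-\frac{2X\cdot_tZ}{|X|_t^2}\Big)=-\frac{2\eta_0t_k}k\,\frac\varsigma{1+\varsigma^2}+O(\eta_0).
\]
On $[\tau_k,T]$ we may replace $\varphi_{k+1}$ by $a_{k+1}$, by (b). Before $\tau_k$ we have $1/|\varsigma|=o(1)$ and use (a). Therefore, uniformly on $[\tau_{k_0},T]$,
\[
\frac{\hat S_k}k=-\frac{2\bar\eps\eta_0^2}{k^3}\,\frac\varsigma{1+\varsigma^2}\,\tilde a+o(1)\,\tilde a ,\qquad\text{where }\ \frac{\bar\eps\eta_0^2}{k^3}\approx\kappa .
\]
Lemma \ref{lem:lin}(i) gives $\sm_k\le C_2\kappa\tilde a$, with $C_2$ independent of $C_1$. Lemma \ref{lem:lin}(ii) and $\varphi_k(\tau_{k_0})=0$ then give
\[
a_k=\Big(\frac{2|\alpha|\bar\eps\eta_0^2}{\nu k^3}\,I_*+o(1)\Big)\tilde a,\qquad
I_*=\int_\R\frac\varsigma{(1+\varsigma^2)^2}\,e^{-\frac{\alpha^2}\nu(\frac\pi2-\arctan\varsigma)}\,d\varsigma .
\]
The integral $I_*$ is positive, because the first factor is odd and the exponential is increasing. This proves (c) with $c_1=|\alpha|I_*\theta^2/(4\nu)$, and (a) with $C_1\ge C_2/c_1$. Finally
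\[
\int_{\tau_{k-1}}^T|\p_t\varphi_k|\le\int_{\tau_{k-1}}^T\big(|\alpha|g\,\sm_k+|F_k|\big)=o(1)\tilde a ,
\]
which proves (b). The $o(1)$ in this last bound depends on (a) and (c) only, so it does not deteriorate along the induction.

Integrating (c) gives $\int_Ia_{k_1}\gtrsim(c_1\kappa\|f\|_{L^1})^N$. Since $\kappa\gtrsim e^\sigma$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}(ii)}
Take the data of Lemma \ref{lem:chain} with $z_2$ replaced by $\eps e^{-(1+2\theta)\calL}z_2$. The functions $\phi^{(l)}$ have norm at most $e^{(1+\theta+o(1))\calL}$ in the sense of Proposition \ref{prop:complex}, and at most $e^{(1+o(1))\calL}$ in $\calG^{s,\lambda_1}$. Both norms of $\bar\phi$ are $O(c_*\eps)$. So for small $c_*$, Proposition \ref{prop:complex} applies, and for $z\in[-1,1]^2$ the data are real and satisfy \eqref{eq:data}.

The function
\[
\mathcal J(z)=\eps^{-1}\int_I\hat\phi(T,k_1,\eta)\,d\eta
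\]
is holomorphic in the unit bidisc and continuous on its closure. By the Gevrey bound of Proposition \ref{prop:complex}, $|\mathcal J|\le1$ for small $\eps$. Since $N\ge(1-\theta)k_0$, Lemma \ref{lem:chain} and Cauchy's inequality give, for large $\sigma$,
\[
\max_{|z_1|,|z_2|\le1/4}|\mathcal J|\ge4^{-N-1}e^{-(1+2\theta)\calL}\,c\,(c\,e^\sigma)^N\ge e^{-4\theta\calL}.
\]

We use the following case of the two-constants theorem \cite[Section 4.3]{R}. If a holomorphic function is bounded by $1$ on the unit disc and by $m_0\le1$ on $(-1,1)$, then it is bounded by $m_0^{1/2}$ for $|z|\le\frac14$. Indeed, at such points the diameter has harmonic measure at least $1-\frac4\pi\arctan\frac14>\frac12$ in the half-disc.

Applying this in $z_1$ and then in $z_2$, we find a real $z\in[-1,1]^2$ with $|\mathcal J(z)|\ge e^{-16\theta\calL}$. Since $16\theta\calL=(\frac45\lambda_2+o(1))\eta_0^s$, the corresponding real solution satisfies
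\[
\|\phi(T)\|_{\calG^{s,\lambda_2}}\gtrsim\eps\,k_0^{-1/2}e^{\lambda_2\eta_0^s-16\theta\calL}\ge e^{\lambda_2\eta_0^s/6}.
\]
As $\eta_0$ is a negative power of $\eps$ and $T=\delta e^{2\sigma p}\eps^{-p}$, the theorem follows. \qed

\appendix
\section{Fourier Weights}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:w}]
(i) The bound on $A$ follows from the subadditivity of $\Lambda$, from $\jb X\le2\jb Y$ and from the boundedness of $\int\tilde g$. The bounds on $\omega$ and $\mu$ follow from the triangle inequality. For the last claim,
\[
g(t,k,\eta)\le2\jb{\eta_Z}^2g(t,k,\eta_Y)\le2\jb{\eta_Z}^2\jb{k_Z}^4\,\tilde g(t,Y),
\]
and the same holds with $X$ and $Y$ exchanged.

(ii) The first two bounds follow from $t\le T$. For $k\ne0$ we have $\omega\le3|k|+|\eta-kt|/T$. Hence $\omega^2/|X|_t^2\lesssim g+T^{-2}\lesssim\gamma$.

(iii) The function $\Theta=\int_0^tg$ is the angle between $(k,\eta)$ and $(k,\eta-kt)$. It is bounded and smooth on $\R^2\setminus\{0\}$. It satisfies $|\nabla\Theta|\lesssim\jb t^2/|X|$ by \eqref{eq:elem}. For $k\neq0$ it also satisfies $|\p_\eta\Theta|\le1/|k|$, and it vanishes for $k=0$. Summing over the shifts in $k$, we obtain for $\tilde\Theta=\int_0^t\tilde g$
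\[
|\tilde\Theta(X)-\tilde\Theta(Y)|\lesssim\frac{\jb t^2\jb Z}{\jb X}\ \text{ in general},\qquad
|\tilde\Theta(X)-\tilde\Theta(Y)|\lesssim\frac{|Z|}{\jb k}\ \text{ if }k_Z=0 .
\]
Let $m_*=\min(\jb X,\jb Y)$. The remaining part of $\log A$ differs between $X$ and $Y$ by $O(|Z|m_*^{s-1})$. Moreover $|Y\times Z|\le m_*|Z|$, and $|Y\times Z|=|k||Z|$ if $k_Z=0$. Thus
\[
|Y\times Z|\,|\log A(X)-\log A(Y)|\lesssim
\begin{cases}\jb Z^2(m_*^s+\jb t^2)&\text{if }k_Z\ne0,\\ |Z|^2m_*^s&\text{if }k_Z=0.\end{cases}
\]
By \eqref{eq:elem}, both bounds are $\lesssim|Z|_t^2\jb Z^4m_*^s$. Now use (i) and
\[
|A(X)-A(Y)|\le\max(A(X),A(Y))\,|\log A(X)-\log A(Y)| .\qedhere
\]
\end{proof}

\end{document}
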